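\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\C}{\mathcal{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\HS}{HS}
\DeclareMathOperator{\qdim}{qdim}
\DeclareMathOperator{\Vect}{Vec}

\newtheorem{theo}{Theorem}[section]
\newtheorem{cor}[theo]{Corollary}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{exa}[theo]{Example}

\begin{document}
\title[Tensor categories of dimension $p^2$]{Pointedness of finite tensor categories of dimension $p^2$ in characteristic $p$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that over an algebraically closed field of odd characteristic $p$ every finite tensor category of Frobenius--Perron dimension $p^2$ is pointed. Equivalently, all simple modules of a quasi-Hopf algebra of dimension $p^2$ are one-dimensional. Such a category is semisimple, of rank one, or unipotent. The main tool is that the Grothendieck ring of any finite tensor category of $p$-power dimension is local modulo $p$.
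\end{abstract}

\section{Introduction}

In \cite{S} Scherotzke determines the finite-dimensional pointed Hopf algebras of rank one in characteristic $p$ that are generated by the first term of their coradical filtration. Her list contains an algebra $A_p$ of dimension $p^2$ which is neither commutative nor cocommutative. L.~Wang and X.~Wang \cite{WW} later found all pointed Hopf algebras of dimension $p^2$. Both papers assume pointedness. A classification by dimension requires knowing when this assumption is automatic, and one would like to know this not only for Hopf algebras but for all finite tensor categories.

In characteristic zero, Hopf algebras of dimension $p^2$ are pointed by Masuoka \cite{M} and Ng \cite{Ng}. In positive characteristic, those of prime dimension are classified by Ng and Wang \cite{NW} and by Guo, Li and Lu \cite{GLL}. For tensor categories, Etingof, Gelaki, Nikshych and Ostrik \cite{EGNO2} have recently settled prime dimension, and dimension $pq$ is treated in \cite{PQ}. These last two results are in characteristic zero. There the quantum dimension of a projective object vanishes as an algebraic number, whereas in characteristic $p$ traces only give congruences.

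In this paper we show that, over an algebraically closed field of odd characteristic $p$, \emph{every finite tensor category of Frobenius--Perron dimension $p^2$ is pointed} (Theorem \ref{main}). No fibre functor, braiding or pivotal structure is assumed. There are three types, according to whether the number of simple objects is $p^2$, $p$ or $1$ (Theorem \ref{types}). The first type is semisimple and the last is unipotent. In the middle type the indecomposable projective objects are uniserial, and the category degenerates to the comodules over one of Scherotzke's rank one algebras. It also follows that the list in \cite{WW} contains every Hopf algebra of dimension $p^2$ in characteristic $p$. The theorem fails in dimension $p^3$, and it fails for $p=2$.

Most of the work applies to every dimension $p^a$. We prove that for each object $W$ the class $[W]-\operatorname{FPdim}W$ is nilpotent modulo $p$ in the Grothendieck ring (Theorem \ref{local}). This is an analogue of Hanaki's theorem \cite{H} on association schemes of prime power order. The method of lifting an array of tensors to characteristic zero and computing its trace in two directions is due to Guo, Li and Lu \cite{GLL}, who build on \cite{KSZ}. They use the canonical tensor of a Hopf algebra of dimension prime to $p$. We construct a substitute from the associativity constraint and apply it when the dimension is a power of $p$.

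Next we show that unimodular categories of odd dimension are pivotal, using the pivotalization and the final inequality of \cite{EGNO2}. We deduce that fusion categories of dimension $p^a$ are pointed. For this we adapt the codegree argument of \cite{ENO1} and prove a substitute for a theorem of Ostrik \cite{O}. In dimension $p^2$, a trace estimate in the spirit of Hanaki and Uno \cite{HU} then forces the Cartan matrix of a counterexample to have rank one, which turns out to be impossible.

We do not list the individual tensor equivalence classes in the two non-semisimple types, and we do not treat dimension $p^2$ in characteristics other than $p$.

\section{Preliminaries}

Throughout the paper $k$ is an algebraically closed field of characteristic $p>2$, and $\C$ is a finite tensor category over $k$ whose Frobenius--Perron dimension $N$ is an odd integer. Our general reference is \cite{EGNO}.

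We write $d(X)$ for the Frobenius--Perron dimension of an object and $\Gr(\C)$ for the Grothendieck ring. All complex eigenvalues of $[X]$ on $\Gr(\C)$ have absolute value at most $d(X)$. For a simple object $V$ let $P_V$ be its projective cover and $I_V$ its injective hull. Then $N=\sum_V d(V)d(P_V)$, where sums over $V$ run through the simple objects. The group of invertible objects is denoted by $G(\C)$. The category is \emph{pointed} if all simple objects are invertible.

\begin{lemma}\label{basic}
\begin{enumerate}
\item $\C$ is the category of finite-dimensional modules over a quasi-Hopf algebra $\Lambda$ of dimension $N$, and $d(X)$ is the dimension of the underlying vector space $X_0$ of $X$.
\item The regular module $R\cong\bigoplus_V P_V^{\,d(V)}$ has class $[R]=\sum_V d(I_V)[V]$. There is an isomorphism $R\otimes X\cong R\otimes_k X_0$ natural in $X$, and $y[R]=[R]y=d(y)[R]$ for $y\in\Gr(\C)$.
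\item If $G(\C)$ is trivial or $\C$ is semisimple, then $\C$ is unimodular. If $\C$ is unimodular and pivotal, then $I_V\cong P_V$ for all $V$.
\end{enumerate}
\end{lemma}
\begin{proof}
As $N$ is odd, all $d(X)$ are integers by \cite[Prop.~2.1]{EGNO2}, whose proof involves only the Grothendieck ring and the Cartan matrix. So (1) follows from \cite[Section 6.1]{EGNO}. The multiplicity of $V$ in $R$ is $\dim\Hom(P_V,\Lambda)=\dim I_V$. The natural isomorphism comes from
\[\Hom(R\otimes X,Y)\cong\Hom(R,Y\otimes X^*)\cong Y_0\otimes_k X_0^*,\]
and $X\otimes R$ is treated in the same way. For (3) see \cite[Sections 6.4, 6.5]{EGNO}.
\end{proof}

The next lemma reduces questions about the Grothendieck ring to the field $\overline{\F}_p$.

\begin{lemma}\label{special}
There is a finite tensor category over $\overline{\F}_p$ with the same Frobenius--Perron dimension and the same based Grothendieck ring as $\C$.
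\end{lemma}
\begin{proof}
Choose a finitely generated subring $S\subset k$ and a free $S$-form $\Lambda_S$ of the quasi-Hopf algebra $\Lambda$. Enlarging $S$, we may assume that $\Lambda_S$ has a nilpotent ideal with quotient $\prod_V M_{d(V)}(S)$. This gives $S$-forms $V_S$ of the simple modules. We may also assume that each $V_S\otimes V'_S$ has a filtration whose quotients are among these forms. Now reduce modulo a maximal ideal of $S$, whose residue field is finite, and extend scalars.
\end{proof}

From here up to Theorem \ref{main} we assume that $k=\overline{\F}_p$.

\begin{defi}[rotation]\label{rot}
Let $u:X\to X^{**}$ be an isomorphism. The \emph{rotation} $\rho_r$ of $\Hom(\one,X^{\otimes r})$ moves the first tensor factor to the last position by means of duality and $u^{-1}$.
\end{defi}

By \cite[Section 5]{NS} we have $\rho_r^r(f)=(u^{\otimes r})^{-1}f^{**}$, and $\rho_{mr}^m$ is the rotation $\rho_r$ of the object $X^{\otimes m}$. In a pivotal category we take for $u$ the pivotal structure, so that $\rho_r^r=1$. For fixed $X$ and $u$, all $\rho_r$ are defined over one finite field.

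We end this section with two facts from linear algebra. Let $\F\subset k$ be a finite field with $q$ elements.

\begin{lemma}\label{roots}
Let $\ell\ne p$ be a prime. There is a constant $c$, depending only on $\ell$ and $\F$, with the following property. If $\rho$ is a square matrix over $\F$, $j\ge c$, and $\omega\in\F^*$ has order divisible by $\ell$, then the algebraic multiplicity of $\omega$ as an eigenvalue of $\rho^{\ell^j}$ is divisible by $\ell^{j-c}$.
\end{lemma}
\begin{proof}
The eigenvalues $\lambda$ of $\rho$ with $\lambda^{\ell^j}=\omega$ form a union of Galois orbits over $\F$, and multiplicities are constant on orbits. Such a $\lambda$ has order divisible by $\ell^{j+1}$. So the length of its orbit is a multiple of the order of $q$ modulo $\ell^{j+1}$. This order is divisible by $\ell^{j-c}$ for a suitable constant $c$.
\end{proof}

Let $\mathcal O$ be the ring of Witt vectors of $\F$, and let $\hat\lambda\in\mathcal O$ be the Teichm\"uller lift of $\lambda\in\F$. The following is a special case of \cite[Lemma 3.1]{GLL}.

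\begin{lemma}\label{teich}
Let $A$ be a square matrix over $\mathcal O$ whose reduction has eigenvalues $\lambda_1,\dots,\lambda_r\in\F$. If $m>1$ is a power of $q$, then $\tr A^m\equiv\sum_i\hat\lambda_i \pmod{pm}$.
\end{lemma}
\begin{proof}
We may assume that $A$ is triangular modulo $p$. Write $m=p^b$, expand $\tr A^m$ as a sum over cyclic words of length $m$, and collect them into rotation orbits. An orbit of length $p^i>1$ contributes $p^i y^{p^{b-i}}$ with $y\in p\mathcal O$, and $i+p^{b-i}\ge b+1$. The constant words contribute $A_{ii}^m\equiv\hat\lambda_i\pmod{pm}$.
\end{proof}

\section{Grothendieck rings in $p$-power dimension}

In this section we show that $\Gr(\C)$ is local modulo $p$. Throughout this section $N$ is a power of $p$.

We identify right exact endofunctors of $\C$ with $\Lambda$-bimodules, and write $BB'$ for $B\otimes_\Lambda B'$. Let $L_X$ be the bimodule of the functor $X\otimes-$ and $M_W$ that of $-\otimes W$. The associativity constraint gives isomorphisms
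\[c_{X,W}:M_WL_X\to L_XM_W,\qquad L_X^r\cong L_{X^{\otimes r}},\qquad M_W^r\cong M_{W^{\otimes r}}.\]
By coherence $c_{\one,W}$ is the identity, $c_{X^{\otimes r},W}$ is the composite of $r$ maps $c_{X,W}$, and the same holds in the second variable. For a bimodule $B$ we set $\langle B\rangle=B/[\Lambda,B]$. Exchanging the factors gives an isomorphism $\langle BB'\rangle\cong\langle B'B\rangle$, which we call the flip.

\begin{defi}[twist]
The \emph{twist} $\theta_{X,W}$ is the automorphism of $\langle L_XM_W\rangle$ given by the flip followed by $c_{X,W}$. It is natural in $X$.
\end{defi}

\begin{lemma}\label{unip}
The twist $\theta_{R,W}$ is unipotent for every object $W$.
\end{lemma}
\begin{proof}
Suppose that it has an eigenvalue $\omega\ne1$, of multiplicity $\mu$. The order of $\omega$ has a prime divisor $\ell\ne p$. Let $\F$ be a finite field which contains $\omega$ and over which $\Lambda$, $L_R$, $M_W$ and $c_{R,W}$ are defined.

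Let $r=\ell^j$. Define an automorphism $\rho$ of $\langle L_R^rM_W\rangle$ by flipping the first factor $L_R$ to the end and then applying $c_{R,W}$. It is defined over $\F$, and $\rho^r=\theta_{R^{\otimes r},W}$. Since $R^{\otimes r}$ is a direct sum of $N^{r-1}$ copies of $R$, the eigenvalue $\omega$ has multiplicity $N^{r-1}\mu$ in $\rho^r$. By Lemma \ref{roots}, $\ell^{j-c}$ divides $\mu$ for all large $j$. This is impossible.
\end{proof}

We now fix $W$ and put $M=M_W$. As a left module $M$ is the projective object $R\otimes W$. By Lemma \ref{basic} we may identify $L_R$ with $\Lambda\otimes_k\Lambda$. Then $c_{R,W}$ is a bimodule map $M\otimes_k\Lambda\to\Lambda\otimes_kM$. Omitting summation signs, we write
\[\delta(x)=c_{R,W}(x\otimes1)=x_{(-1)}\otimes x_{(0)}.\]
Thus $\delta(ax)=ax_{(-1)}\otimes x_{(0)}$ for $a\in\Lambda$. Let $\mathcal B$ be a $k$-basis of $M$, with dual basis $(b^*)_{b\in\mathcal B}$, and define
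\[\chi:\Lambda\to\Lambda,\qquad \chi(a)=\sum_{b\in\mathcal B}b^*\big((ba)_{(0)}\big)\,(ba)_{(-1)}.\]
This operator acts on a space of dimension exactly $N$. The next lemma shows that it detects the Grothendieck ring.

\begin{lemma}\label{eigen}
Every eigenvalue of right multiplication by $[W^*]$ on $\Gr(\C)\otimes k$ is an eigenvalue of $\chi$.
\end{lemma}
\begin{proof}
Let $\HS(f)\in\langle\Lambda\rangle$ be the Hattori--Stallings trace of an endomorphism $f$ of a finitely generated projective left module. Define $\bar\chi:\langle\Lambda\rangle\to\langle\Lambda\rangle$ by sending the class of $a$ to the trace of right multiplication by $a$ on $M$.

The map $P\mapsto\HS(\mathrm{id}_P)$ embeds $K_0(\Lambda)\otimes k$ in $\langle\Lambda\rangle$, as one sees by evaluating the characters of the simple modules. For an idempotent $e\in\Lambda$ we have $Me\cong\Lambda e\otimes W$. So $\bar\chi$ acts on $K_0(\Lambda)\otimes k$ as $-\otimes W$. By adjunction this is the transpose of right multiplication by $[W^*]$ on $\Gr(\C)\otimes k$. It is therefore enough to show that $\bar\chi$ is a quotient of $\chi$.

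The counit $R\to\one$ induces a surjection $L_R\to L_\one=\Lambda$. It has the form $a\otimes a'\mapsto aza'$ with $z\in\Lambda$. Hence the map $\eta:\Lambda\to\langle\Lambda\rangle$ sending $a$ to the class of $za$ is surjective. Naturality of $c_{X,W}$ in $X$ gives $x_{(-1)}zx_{(0)}=xz$ for $x\in M$. So right multiplication by $az$ on $M$ is the composite $gh$ of the left module maps
\[h:M\to\Lambda\otimes_kM,\ \ x\mapsto\delta(xa),\qquad g:\Lambda\otimes_kM\to M,\ \ a'\otimes y\mapsto a'zy.\]
The module $\Lambda\otimes_kM$ is free on the elements $1\otimes b$, and $hg(1\otimes b)=z(ba)_{(-1)}\otimes(ba)_{(0)}$. Thus $\bar\chi\eta(a)=\HS(gh)=\HS(hg)=\eta\chi(a)$.
\end{proof}

We compute the eigenvalues of $\chi$ by comparing it with the twist of a high tensor power of $W$.

\begin{lemma}\label{single}
If $p$ does not divide $d(W)$, then $d(W)\cdot1_k$ is the only eigenvalue of $\chi$.
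\end{lemma}
\begin{proof}
Define $v:M\otimes_kM\to M\otimes_kM$ by $v(x\otimes y)=xy_{(-1)}\otimes y_{(0)}$, and write
\[v(b_1\otimes b_2)=\sum_{b_3,b_4\in\mathcal B}v(b_1,b_2;b_3,b_4)\,b_3\otimes b_4.\]
Let $\F$ be a finite field with $q$ elements which contains these coefficients and the eigenvalues $\lambda_1,\dots,\lambda_N$ of $\chi$. Let $m>1$ be a power of $q$. We build two operators from $v$.

\smallskip
\emph{The first operator.} We identify $\langle L_RM^m\rangle=\langle\Lambda\otimes_kM^m\rangle$ with $M^m$ via $a\otimes y\mapsto ya$. This space has dimension $Nd(W)^m$. Let $s$ be the automorphism which flips the last factor $M$ to the front and then applies $c_{R,W}$. Then $s^m=\theta_{R,W^{\otimes m}}$. As $m$ is a power of $p$, Lemma \ref{unip} shows that $s$ is unipotent. Explicitly,
\[s(x_1\otimes\dots\otimes x_m)=(x_m)_{(0)}\otimes x_1\otimes\dots\otimes x_{m-2}\otimes x_{m-1}(x_m)_{(-1)}.\]
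The same formula defines an operator $S$ on the $m$-th tensor power of $M$ over $k$. It applies $v$ to the last two factors and then shifts cyclically.

The kernel of the projection from this tensor power onto $M^m$ is $K_1+\dots+K_{m-1}$, where $K_i$ is spanned by the balancing relations between the positions $i$ and $i+1$. We have $SK_i\subset K_{i+1}$ for $i<m-1$, and $SK_{m-1}=0$ because $\delta$ is left linear. So $S$ is nilpotent on the kernel. Therefore $S$ has the eigenvalue $1$ with multiplicity $Nd(W)^m$, and all its other eigenvalues are $0$.

\smallskip
\emph{The second operator.} Define $T$ on $M\otimes_kM^*$ by
\[T(\alpha\otimes\beta^*)=\sum_{\alpha',\beta'\in\mathcal B}v(\beta',\alpha;\alpha',\beta)\,\alpha'\otimes\beta'^*\qquad(\alpha,\beta\in\mathcal B).\]
It is the composite of the maps
\[M\otimes_kM^*\to\Lambda,\ \ y\otimes\xi\mapsto\xi(y_{(0)})y_{(-1)},\qquad\Lambda\to M\otimes_kM^*,\ \ a\mapsto\sum_bba\otimes b^*.\]
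Their composite in the other order is $\chi$. So $T$ and $\chi$ have the same non-zero eigenvalues, with the same multiplicities.

\smallskip
\emph{Comparison.} Let $\hat S$ and $\hat T$ be the matrices over $\mathcal O$ obtained by replacing each coefficient of $v$ by its Teichm\"uller lift. The operator $\hat S$ takes the basis vector $\beta_{i-1}\otimes\dots\otimes\beta_{i-m+1}\otimes\alpha_i$ to $\beta_i\otimes\dots\otimes\beta_{i-m+2}\otimes\alpha_{i+1}$ with coefficient $\hat v(\beta_{i-m+1},\alpha_i;\alpha_{i+1},\beta_i)$. Hence
\[\tr\hat S^{m^2}=\sum_{\alpha,\beta:\,\Z/m^2\to\mathcal B}\ \prod_{i\in\Z/m^2}\hat v(\beta_{i-m+1},\alpha_i;\alpha_{i+1},\beta_i).\]
The group $\Z/m^2$ acts on the pairs $(\alpha,\beta)$ by translation and preserves the summands. An orbit of length greater than $m$ contributes a multiple of $pm$. The remaining pairs are those of period dividing $m$. For such a pair the summand is the $m$-th power of
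\[\prod_{i\in\Z/m}\hat v(\beta_{i+1},\alpha_i;\alpha_{i+1},\beta_i).\]
This product is a Teichm\"uller lift, so it equals its own $m$-th power. We conclude that $\tr\hat S^{m^2}\equiv\tr\hat T^m\pmod{pm}$.

Let $\zeta$ be the Teichm\"uller lift of $d(W)\cdot1_k$, so that $d(W)^m\equiv\zeta\pmod{pm}$. Applying Lemma \ref{teich} to both traces gives $N\zeta\equiv\sum_i\hat\lambda_i\pmod{pm}$. As $m$ can be arbitrarily large, $N\zeta=\sum_{i=1}^N\hat\lambda_i$. Here $\zeta$ is a root of unity and each $\hat\lambda_i$ is a root of unity or zero. Embedding $\Q(\mu_{q-1})$ in $\mathbb C$ and using the triangle inequality, we get $\hat\lambda_i=\zeta$ for all $i$.
\end{proof}

\begin{theo}\label{local}
Let $\C$ have $p$-power dimension. For every object $W$ the element $[W]-d(W)$ is nilpotent in $\Gr(\C)/p\Gr(\C)$.
\end{theo}
\begin{proof}
Replacing $W$ by $W\oplus\one$ if necessary, we may assume that $p\nmid d(W)$. Now apply Lemmas \ref{eigen} and \ref{single} to ${}^*W$.
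\end{proof}

By Lemma \ref{special} this theorem holds over every algebraically closed field of characteristic $p$. We shall use it in the following form.

\begin{cor}\label{cong}
Let $\C$ have $p$-power dimension.
\begin{enumerate}
\item On a left or right $\Gr(\C)\otimes\Q$-module of dimension $r$, the trace of $[W]$ is an integer congruent to $rd(W)$ modulo $p$.
\item $G(\C)$ is a $p$-group.
\item If $\C$ is pivotal, then the pivotal dimension of $W$ is $\qdim W=d(W)\cdot1_k$. If moreover $\C$ is not semisimple, then $p$ divides $d(P)$ for every projective object $P$.
\end{enumerate}
\end{cor}
\begin{proof}
For (1) choose a $\Gr(\C)$-stable lattice and reduce it modulo $p$. Part (2) holds because every element of $G(\C)$ is unipotent in the subring $\F_pG(\C)$ of $\Gr(\C)/p\Gr(\C)$. For (3) note that $\qdim:\Gr(\C)\to k$ is a ring homomorphism. If $\qdim P\ne0$, then $\one$ is a direct summand of the projective object $P\otimes P^*$, and $\C$ is semisimple.
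\end{proof}

\section{Pivotal structures and fusion categories}

In this section we provide the pivotal structure needed in Corollary \ref{cong}(3), and we settle the semisimple case. The first result only requires that $N$ is odd. In characteristic zero it is proved in \cite[Theorem C]{EGNO2} under an additional hypothesis on the Drinfeld centre.

\begin{prop}\label{piv}
If $\C$ is unimodular, then it admits a pivotal structure.
\end{prop}
\begin{proof}
By Radford's formula \cite[Theorem 3.3]{ENO2} the double dual functor $D$ defines an action of $\Z/2$ on $\C$. The equivariantization $\tilde\C$ is a pivotal finite tensor category \cite[Section 5]{EGNO2}. Its objects are pairs $(X,u)$ with $u:X\to X^{**}$ a suitable isomorphism. Put $\epsilon=(\one,-1)$.

Since $p\ne2$, a simple object $V$ with $V\cong V^{**}$ has two lifts $\tilde V$ and $\epsilon\tilde V$. The projective cover $Q_V$ of $\tilde V$ is a lift of $P_V$. All other simple objects of $\tilde\C$ are induced from $\C$. It follows that $R$ lifts to a projective object $\tilde R$.

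Let $B$ be the quotient of $\Gr(\tilde\C)$ by the ideal spanned by the classes of induced objects. In $B$ we have $\epsilon=-1$, and the $\tilde V$ form a $\Z$-basis. The forgetful functor identifies $B/2B$ with $\Gr(\C)^D/(1+D)\Gr(\C)$. So the class $x$ of $\tilde R$ satisfies $xy\equiv yx\equiv d(y)x$ in $B/2B$. As $N$ is odd, $x$ is a non-zero idempotent modulo $2$. It lifts to the idempotent $e=\lim x^{2^j}$ of $B\otimes\Z_2$. Both one-sided ideals generated by $e$ have rank one. Hence there is a ring homomorphism $\omega:B\to\Z_2$ with $ey=ye=\omega(y)e$, and $\omega(x)$ is a unit.

For a projective object $Q$ of $\tilde\C$, the function
\[\beta_Q(Y)=\dim\Hom(Q,Y)-\dim\Hom(Q,\epsilon Y)\]
induces a linear form on $B\otimes\Z_2$. The form $\beta_{Q_V}$ gives the coefficient of $\tilde V$. Computing $\beta_{Q\otimes\tilde R^*}(e)$ by adjunction in two ways, we find
\begin{equation}\label{beta}
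\omega(x)\,\beta_Q(e)=\omega(Q^*)\,\beta_{\tilde R^*}(e).
\end{equation}

Let $r=2^j$. The space $\Hom_\C(\one,R^{\otimes r})$ has dimension $N^{r-1}$. It is the direct sum of $\Hom(\one,\tilde R^{\otimes r})$ and $\Hom(\epsilon,\tilde R^{\otimes r})$. These are the eigenspaces of $\rho_r^r$ for $1$ and $-1$, where $\rho_r$ is the rotation defined by $\tilde R$. By Lemma \ref{roots} the second has dimension divisible by $2^{j-c}$. Thus
\[\beta_{\tilde R^*}(x^{r-1})\equiv N^{r-1}\pmod{2^{j-c}}.\]
As $j\to\infty$ we have $x^{r-1}\to\omega(x)^{-1}e$ and $N^{r-1}\to N^{-1}$. So $\beta_{\tilde R^*}(e)=\omega(x)/N$, and \eqref{beta} gives $\beta_Q(e)=\omega(Q^*)/N$. The equation $\omega(e)=1$ now reads
\[N=\sum_{V\cong V^{**}}\omega(\tilde V)\,\omega(Q_V^*).\]

Each $\omega(Y)$ is an eigenvalue of $[Y]$ on $\Gr(\tilde\C)$. So it is algebraic, and after fixing a complex embedding we have $|\omega(Y)|\le d(Y)$. We argue as in \cite[Lemma 4.3]{EGNO2}. Comparison with $N=\sum_Vd(V)d(P_V)$ shows that every simple object $V$ satisfies $V\cong V^{**}$, and that $|\omega(Y)|=d(Y)$ whenever $Y$ is simple or indecomposable projective.

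Put $\xi(Y)=\omega(Y)/d(Y)$ for simple $Y$. By the equality case of the triangle inequality, $\xi$ is constant on the composition factors of each indecomposable projective object, and it takes the value $\xi(Y)\xi(Y')$ on the composition factors of $Y\otimes Y'$. Its values form a finite subgroup of $\Q_2^*$, and $\xi(\epsilon)=-1$. So $\xi$ defines a grading $\tilde\C=\tilde\C_+\oplus\epsilon\tilde\C_+$.

The forgetful functor $\tilde\C_+\to\C$ is exact and fully faithful, and its image contains every $P_V$. It is therefore a tensor equivalence, and $\tilde\C_+$ is pivotal.
\end{proof}

Now let $\C$ be a fusion category. We recall some facts about based rings from \cite{O}. Let $\psi$ be an irreducible complex character of $\Gr(\C)$, with central idempotent $e_\psi$. Its \emph{formal codegree} is the positive number $f_\psi$ defined by $\sum_V\psi(V^*)[V]=f_\psi e_\psi$. The element $\sum_V[V\otimes V^*]$ acts in the representation $\psi$ as the scalar $\psi(1)f_\psi$. The form $\tau(X)=\dim\Hom(\one,X)$ satisfies $\tau(e_\psi)=\psi(1)/f_\psi$. Finally $f_d=N$.

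In characteristic zero Ostrik \cite{O} shows that Galois conjugate codegrees differ by units. The next lemma is a substitute which does not need the global dimension of $\C$ to be non-zero.

\begin{lemma}\label{codeg}
Let $\C$ be a pivotal fusion category. If $\psi$ and $\psi'$ are Galois conjugate, then $\psi(1)f_\psi/f_{\psi'}$ is an algebraic integer.
\end{lemma}
\begin{proof}
Let $L$ be a finite Galois extension of $\Q$ containing all character values, and let $\psi=\sigma\psi'$. For each irreducible character $\varphi$ let $\omega_\varphi$ be its central character. By Chebotarev's theorem there is an unramified prime $\mathfrak l$ of $L$, above a prime $\ell\ne p$, whose Frobenius element is $\sigma$ and modulo which the $\omega_\varphi$ remain distinct on the centre of $\Gr(\C)$. We embed $L(\mu_\ell)$ in $\overline{\Q}_\ell$ compatibly with $\mathfrak l$, and identify the $\ell$-th roots of unity in $k$ with $\mu_\ell$.

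Let $\nu(X)\in\Z[\mu_\ell]$ be the sum of the eigenvalues of $\rho_\ell$ on $\Hom(\one,X^{\otimes\ell})$, taken in $\mu_\ell$. The rotation permutes the mixed summands of $\Hom(\one,(X\oplus Y)^{\otimes\ell})$ freely. So $\nu$ is additive, and we extend it linearly to $\Gr(\C)\otimes L$.

Let $X$ be an object whose class $z$ is central. The rotation $\rho_\ell$ of $X^{\otimes\ell^j}$ is the $\ell^j$-th power of the rotation $\rho_{\ell^{j+1}}$ of $X$. By Lemma \ref{roots},
\[\nu(z^{\ell^j})\equiv\tau(z^{\ell^{j+1}})\pmod{\ell^{j-c}}.\]
Let $j\to\infty$ through multiples of the residue degree of $\mathfrak l$. Then $\omega_\varphi(z)^{\ell^j}$ tends to the $\mathfrak l$-adic Teichm\"uller representative $t_\varphi(z)$ of $\omega_\varphi(z)$, and $t_\varphi(z)^\ell=t_{\sigma\varphi}(z)$. We obtain
\[\sum_\varphi t_\varphi(z)\,\nu(e_\varphi)=\sum_\varphi t_{\sigma\varphi}(z)\,\tau(e_\varphi).\]
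Every central element becomes the class of an object after adding a multiple of $\ell[R]$. So the $t_\varphi$ are distinct multiplicative functions on the monoid of such $z$, and they are linearly independent by Dedekind's lemma. Hence $\nu(e_\psi)=\tau(e_{\psi'})$, and
\[\psi(1)f_\psi/f_{\psi'}=\nu(f_\psi e_\psi)=\sum_V\psi(V^*)\nu(V)\]
is an algebraic integer.
\end{proof}

\begin{theo}\label{fusion}
A fusion category of dimension $p^a$ is pointed.
\end{theo}
\begin{proof}
We use induction on $a$, and may assume $a\ge1$. By Proposition \ref{piv} the category is pivotal.

Fix a valuation $w$ of $\overline\Q$ above $p$. Since $1=\tau(1)=\sum_\psi\psi(1)/f_\psi$ and $f_d=N$, there is a character $\psi\ne d$ with $w(f_\psi/\psi(1))\ge w(N)$. By Lemma \ref{codeg}, $w(f_{\psi'})\ge w(N)$ for all conjugates $\psi'$ of $\psi$. The number $\psi(1)f_\psi$ is an eigenvalue of the integer matrix $\sum_V[V\otimes V^*]$, so it is an algebraic integer whose conjugates lie in $(0,N]$. We have just seen that it is divisible by $N$. Thus it equals $N$.

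The representation $\psi$ can be realized on a Hilbert space on which every object $X$ acts with norm at most $d(X)$. As $\sum_V[V\otimes V^*]$ acts as $N=\sum_Vd(V)^2$, every simple summand $U$ of any $V\otimes V^*$ acts as the scalar $d(U)$. Since $\psi\ne d$, these summands generate a proper fusion subcategory. This is the trivial component of the universal grading, so its dimension divides $N$. By induction it is pointed.

So each $V\otimes V^*$ is the sum of the invertible objects which stabilize $V$. By Corollary \ref{cong}(2), $d(V)^2$ is a power of $p$. On the other hand $\qdim V\ne0$ by \cite[Prop.~4.8.4]{EGNO}, so $p\nmid d(V)$ by Corollary \ref{cong}(3). Therefore $d(V)=1$.
\end{proof}

\section{Tensor categories of dimension $p^2$}

Throughout this section $N=p^2$. Every simple object $V$ then has $d(V)<p$, because $d(V)^2\le d(V)d(P_V)$ and the unit object also contributes to $N$. By Theorem \ref{local}, $[V]$ is a unit modulo $p$. We first treat the categories which have a non-trivial invertible object.

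\begin{prop}\label{inv}
If $G(\C)$ is not trivial, then $\C$ is pointed.
\end{prop}
\begin{proof}
By Corollary \ref{cong}(2) there is a subgroup $G_0\subset G(\C)$ of order $p$. It acts freely on the simple objects by left multiplication, since $(g-1)[V]=0$ forces $g=1$ when $[V]$ is a unit modulo $p$. Let $r$ be the number of orbits. The orbit sums form a basis of a right ideal $J$ of $\Gr(\C)$.

In this basis $[V]$ acts by a non-negative matrix. Applying $d$ shows that its diagonal entries are at most $d(V)$. If $V\notin G_0$, then the diagonal entry at the orbit $G_0$ is zero. By Corollary \ref{cong}(1),
\[\kappa(V)=\frac{rd(V)-\tr_J[V]}{p}\]
is a non-negative integer, and it is positive for $V\notin G_0$.

The class $[R]$ lies in $J$ and acts by $y\mapsto d(y)[R]$, so its trace is $p^2$. Since $[R]=\sum_Vd(I_V)[V]$, we get
\[\sum_Vd(I_V)\,\kappa(V)=p(r-1).\]
There are exactly $p(r-1)$ simple objects outside $G_0$. So each of them has $d(I_V)=1$ and is invertible.
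\end{proof}

It remains to exclude non-trivial simple objects when there are no non-trivial invertible ones.

\begin{prop}\label{noinv}
If $G(\C)$ is trivial, then $\one$ is the only simple object.
\end{prop}
\begin{proof}
Let $n$ be the number of simple objects and suppose that $n>1$. By Lemma \ref{basic} and Proposition \ref{piv} the category is unimodular and pivotal, and $I_V\cong P_V$. By Theorem \ref{fusion} it is not semisimple. So $e_V=d(P_V)/p$ is a positive integer by Corollary \ref{cong}(3). We put $E=\sum_Ve_V[V]$. Then
\[[R]=pE,\qquad d(E)=p,\qquad yE=Ey=d(y)E\quad\text{for }y\in\Gr(\C).\]
Every simple object $V\ne\one$ has $d(V)\ge2$, so $n<p$.

\smallskip
\emph{Step 1: the traces of the simple objects.} Let $A=\Gr(\C)\otimes\Q$. Let $\bar A$ be its largest semisimple quotient, of dimension $\bar n\le n$. We write $\tr_A$ and $\tr_{\bar A}$ for the traces of left multiplication. By Corollary \ref{cong}(1),
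\[\kappa(V)=\frac{\bar nd(V)-\tr_{\bar A}[V]}{p}\]
is an integer.

The class $[V]$ has the same set of eigenvalues on $A$ and on $\bar A$, and they have absolute value at most $d(V)$. So $\kappa(V)\ge0$, and $\kappa(V)=0$ implies $\tr_A[V]=nd(V)$. For $V\ne\one$ this is impossible, because the diagonal entries of $[V]$ on $A$ are at most $d(V)$ and the entry at $\one$ is zero. Since $\tr_{\bar A}E=p$, we obtain
\[n-1\le\sum_{V\ne\one}e_V\kappa(V)=\bar n-1\le n-1.\]
Therefore $A$ is semisimple, and for all $V\ne\one$ we have
\begin{equation}\label{tight}
d(P_V)=p,\qquad\tr_A[V]=nd(V)-p.
\end{equation}
This trace is non-negative. It is not zero, since $n<p$ and $d(V)<p$. So $\tr_A[V]\ge1$ for every simple object, including $\one$.

\smallskip
\emph{Step 2: the projective object representing the trace.} Let $K$ be the direct sum of $\tr_A[V]$ copies of $P_V$ for all $V$. Then $\dim\Hom(K,X)=\tr_A[X]$ for every object $X$. By \eqref{tight},
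\[[K]=n[R]-p\sum_{V\ne\one}[P_V]=pE',\qquad\text{where}\quad E'=nE-\sum_{V\ne\one}[P_V]\in\Gr(\C).\]
Write $E'=\sum_Ve'_V[V]$. Every simple object is a composition factor of $K$, so all $e'_V\ge1$. Also $d(E')=np-(n-1)p=d(E)$. This gives
\[\sum_{V\ne\one}(e'_V-1)\,d(V)=e_\one-e'_\one<e_\one.\]
The projective object $V^*\otimes P_V$ maps onto $\one$, so it has $P_\one$ as a direct summand. Hence $e_\one\le d(V)$ for all $V\ne\one$. All terms on the left must therefore vanish. Thus $E'=E$ and $[K]=pE$.

\smallskip
\emph{Step 3: the Cartan matrix.} The pairing $\dim\Hom(P,X)$ identifies $K_0(\Lambda)\otimes\Q$ with the dual space of $A$. Under this identification $K\otimes Y$ corresponds to the form $X\mapsto\tr_A[X\otimes Y^*]$. The trace form of the semisimple algebra $A$ is non-degenerate, so the objects $K\otimes Y$ span $K_0(\Lambda)\otimes\Q$. By Step 2 their classes in $A$ are multiples of $E$. Hence the class of every projective object is a rational multiple of $E$.

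Now let $V\ne\one$. By \eqref{tight} we have $[P_V]=E$, so $V$ occurs exactly once as a composition factor of $P_V$. But $V$ is both the top and the socle of $P_V$. It follows that $P_V=V$, which contradicts $d(V)<p=d(P_V)$.
\end{proof}

From now on $k$ is again an arbitrary algebraically closed field of characteristic $p>2$.

\begin{theo}\label{main}
Every finite tensor category over $k$ of Frobenius--Perron dimension $p^2$ is pointed. Equivalently, all simple modules of a quasi-Hopf algebra of dimension $p^2$ are one-dimensional.
\end{theo}
\begin{proof}
Pointedness depends only on the based Grothendieck ring. By Lemma \ref{special} we may therefore assume $k=\overline\F_p$, and then Propositions \ref{inv} and \ref{noinv} apply.
\end{proof}

We can now divide these categories into three types.

\begin{theo}\label{types}
Let $\C$ have dimension $p^2$ and let $G=G(\C)$. Exactly one of the following holds.
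\begin{enumerate}
\item {\rm(Semisimple type)} $|G|=p^2$ and $\C\simeq\Vect_G$.
\item {\rm(Rank one type)} $|G|=p$, and the indecomposable projective objects are uniserial of length $p$. The graded quasi-Hopf algebra $\operatorname{gr}\Lambda$ of the radical filtration is twist equivalent to the dual of the rank one Hopf algebra
\[H=kG\otimes k[x]/(x^p),\qquad\Delta(x)=x\otimes a+1\otimes x,\]
for some $a\in G$.
\item {\rm(Unipotent type)} $\one$ is the only simple object, so $\Lambda$ is local.
\end{enumerate}
\end{theo}
\begin{proof}
By Theorem \ref{main} we have $p^2=|G|\,d(P_\one)$. The group $k^*$ is uniquely $p$-divisible, so $H^3(G,k^*)=0$. This settles the cases $|G|=p^2$ and $|G|=1$.

Let $|G|=p$. As $\C$ is pointed, the radical of $\Lambda$ is a quasi-Hopf ideal, and $\operatorname{gr}\Lambda$ is a graded quasi-Hopf algebra with associator in degree zero (compare \cite{EG}). This associator is a $3$-cocycle on $G$ and can be removed by a twist. The dual $H$ is then a coradically graded pointed Hopf algebra of dimension $p^2$ with coradical $kG$.

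For some $a\in G$ the space of $(a,1)$-primitive elements of degree one is non-zero. The abelian $p$-group $G$ acts on this space by conjugation, so it fixes an element $x\ne0$. From
\[\Delta(x^i)=\sum_j\binom ijx^j\otimes a^jx^{i-j}\]
we see by induction that $x^i\ne0$ for $i<p$. Every homogeneous component of $H$ is a Hopf module over $kG$ and hence free. Comparing dimensions, we find that the components of degree $0,\dots,p-1$ have rank one and that all others vanish. This gives the description of $H$.

In particular the $p$ radical layers of $\Lambda$ have dimension $p$. The $p$ indecomposable projective objects are permuted transitively by $G$, so each of them has $p$ simple layers.
\end{proof}

In the terminology of \cite{S}, the Hopf algebra $H$ in (2) is nilpotent of second type. For Hopf algebras we obtain the following consequence, which also holds in characteristic $2$.

\begin{cor}
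Let $H$ be a Hopf algebra of dimension $p^2$ over an algebraically closed field of characteristic $p$. Then $H$ and $H^*$ are pointed. Thus $H$ occurs in the list of \cite{WW}, and if it is neither commutative nor cocommutative, then it is the algebra $A_p$ of \cite{S}.
\end{cor}
\begin{proof}
For odd $p$ apply Theorem \ref{main} to the module categories of $H$ and $H^*$. For $p=2$ note that an augmented algebra with a simple module of dimension at least $2$ has dimension at least $5$. The list in \cite{WW} has exactly one member which is neither commutative nor cocommutative.
\end{proof}

\begin{exa}
All three types occur. Examples are the module categories of the function algebra on $\Z/p^2$, of $A_p$, and of the group algebra of $\Z/p^2$.

The restricted enveloping algebra of $\mathfrak{sl}_2$ has dimension $p^3$ and simple modules of dimensions $1,\dots,p$, so Theorem \ref{main} does not extend to dimension $p^3$. In characteristic $2$ the category $\operatorname{Ver}_4$ of \cite{BE} has dimension $4$ and a simple object of dimension $\sqrt2$. So the assumption that $p$ is odd cannot be dropped for tensor categories.
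\end{exa}

\end{document}
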